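\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}

\title{Short proofs of Sankar's theorems on the\\ homomorphism threshold of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankar proved that the homomorphism threshold of $C_{2r+1}$ is positive for every $r\ge2$. We give a proof whose key step is one application of the pigeonhole principle. It uses neither topology nor the sparse homomorphism theorem behind the recent proof of Wang, Wang and Xu, and it improves their lower bound from $r^{-(4+o(1))r}$ to $r^{-(2+o(1))r}$. We also give a short proof of the structural theorem on simply connected graphs from which Sankar deduced her result. The paper is self-contained.
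\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $r\ge2$ is an integer. A graph is \emph{$C_{2r+1}$-free} if it has no cycle of length exactly $2r+1$. The \emph{homomorphism threshold} $\dhom(C_{2r+1})$ is the infimum of all $\alpha$ for which there is a $C_{2r+1}$-free graph $H$ such that every $C_{2r+1}$-free graph $G$ of minimum degree at least $\alpha|G|$ has a homomorphism to $H$.

If $H$ is not required to be $C_{2r+1}$-free, the infimum is $0$, by a theorem of Thomassen~\cite{Th}. Answering a question of Ebsen and Schacht~\cite{ES}, Sankar proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{Sa}}]\label{A}
For every $r\ge2$ we have $\dhom(C_{2r+1})>0$.
\end{theorem}

She deduced this from a structural theorem. Two walks in a graph are \emph{homotopic} if one can be turned into the other, through a sequence of walks, by local replacements
\[
xyz\leftrightarrow xy'z\qquad\text{and}\qquad x\leftrightarrow xyx .
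\]
A connected graph is \emph{simply connected} if any two walks with the same first vertex, the same last vertex and lengths of the same parity are homotopic.

\begin{theorem}[{\cite[Theorem 1.3]{Sa}}]\label{B}
Let $G$ be simply connected, let $H$ be $C_{2r+1}$-free, and let $\phi\colon G\to H$ be a homomorphism. If some odd cycle $C_0$ of $G$ satisfies $|\phi(V(C_0))|\le 2r+2$, then $\chi(G)<8r^2$.
\end{theorem}

\paragraph{Previous work.}
Sankar applied Theorem~\ref{B} to finite approximations of Borsuk graphs and obtained $\dhom(C_{2r+1})\ge r^{-(8+o(1))r^2}$. The upper bound $1/(2r+1)$ is due to Letzter and Snyder~\cite{LS} for $r=2$ and to Ebsen and Schacht~\cite{ES} in general. Wang, Wang and Xu~\cite{WWX} improved both bounds, to
\[
r^{-4r+O(1)}\le\dhom(C_{2r+1})\le\frac{4r}{4r(2r+1)+1}.
\]

Theirs is the simplest earlier proof of Theorem~\ref{A} that we know. It starts from a template graph of odd girth $2r+1$ that has no $C_{2r+1}$-free homomorphic image, and turns it into dense $C_{2r+1}$-free graphs. It quotes three results: the sparse homomorphism theorem of Ne\v set\v ril and Zhu~\cite{NZ}, Stiebitz's theorem on generalized Mycielski graphs (a consequence of the Borsuk--Ulam theorem), and a bound on the chromatic number of balls in $C_{2r+1}$-free graphs. Bourneuf, Steiner, Thomass\'e and Wigderson~\cite{BSTW} give another passage from a template to dense graphs, using Borsuk graphs. We know of no proof of Theorem~\ref{B} other than the original.

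\paragraph{What is new.}
We prove both theorems, independently of each other.

For Theorem~\ref{A} we keep the general plan of~\cite{WWX}, but choose a template in which \emph{all $(2r+1)$-cycles pass through one vertex}. Only that vertex has to be split, and Tutte's pigeonhole construction~\cite{De} does this. The theorems of Ne\v set\v ril--Zhu and Stiebitz are then unnecessary. The only inputs are two classical lemmas, whose short proofs we include. The argument gives
\begin{equation}\label{bound}
\dhom(C_{2r+1})\ \ge\ \frac1{16r^2\lceil 64r\ln(8r)\rceil^{2r+1}+2}\ =\ r^{-(2+o(1))r}.
\end{equation}
This improves on~\cite{WWX} for large $r$, though not for small $r$. Sankar had noted that a bound of this order would follow from her Conjecture~7.1, which we neither use nor prove.

For Theorem~\ref{B} we follow Sankar's strategy of studying the classes of edges of $H$ linked by $4$-cycles, and shorten both of its main steps. A direct argument modulo $2$ replaces the intersection invariants, the induction on multisets and the colour-extension lemma of \cite[\S\S2--3]{Sa}. Lemma~\ref{good} replaces the four propositions of \cite[\S4.1]{Sa}. We obtain the slightly better bound $\chi(G)\le(8r-4)\lceil(2r-1)/3\rceil$.

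\section{Two classical lemmas}

The first lemma and its proof are due to Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}; see also \cite[\S3]{ACJMR} for this formulation.

\begin{lemma}\label{ball}
In a $C_{2r+1}$-free graph, the vertices within distance $r$ of any vertex $v$ induce a $(4r-2)$-colourable subgraph.
\end{lemma}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $v$. It suffices to colour each $L_i$ with $1\le i\le r$ using $2r-1$ colours, since we can use one palette for even $i$ and another for odd $i$.

Fix a breadth-first search tree rooted at $v$, and order $L_i$ from left to right, so that the descendants in $L_i$ of any vertex form an interval. For distinct $x,y\in L_i$, let $2h(x,y)$ be the length of the tree path from $x$ to $y$. Then $1\le h(x,y)\le r$, and the interval property gives
\[
h(x_1,x_m)=\max_{j<m}h(x_j,x_{j+1})\qquad\text{whenever }x_1<\dots<x_m .
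\]
Suppose that $L_i$ contains an increasing path with $2r-1$ edges. Choose an edge $xy$ of it with $h=h(x,y)$ maximum, and a subpath through $xy$ with $2r+1-2h$ edges. The tree path between the ends of this subpath has length $2h$ and no interior vertex in $L_i$. Together they form a $C_{2r+1}$, a contradiction. So increasing paths in $L_i$ have at most $2r-1$ vertices. Colour $x\in L_i$ by the number of vertices of a longest increasing path ending at $x$.
\end{proof}

The second lemma is Erd\H os's theorem on girth and chromatic number~\cite{Er}. The estimate on the number of vertices is needed only for~\eqref{bound}.

\begin{lemma}\label{girth}
There is a graph $K$ with $\chi(K)>4r$ and no cycle of length at most $2r+1$, on at most $8r\lceil64r\ln(8r)\rceil^{2r+1}$ vertices.
\end{lemma}

\begin{proof}
Put $t=8r$, $d=\lceil8t\ln t\rceil$, $a=d^{2r+1}$, $n=ta$ and $p=d/n$. In the random graph $G(n,p)$, the expected number of cycles of length at most $2r+1$ is at most $\sum_{\ell=3}^{2r+1}d^\ell/(2\ell)\le a$. So there are $n/2$ or more of them with probability at most $2/t<1/2$. An independent set of size $a$ exists with probability at most
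\[
\binom na e^{-pa^2/4}\le\bigl(et\,e^{-d/(4t)}\bigr)^a\le(e/t)^a<1/2 .
\]
Take an outcome in which neither event occurs, and delete a vertex from each short cycle. The remaining graph has chromatic number greater than $(n/2)/a=4r$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $K$ be given by Lemma~\ref{girth}, and let $k=|K|$. For every $N$ we construct a $C_{2r+1}$-free graph $G$ of minimum degree at least $|G|/(2rk+2)$ that has no homomorphism to a $C_{2r+1}$-free graph on at most $N$ vertices. This shows $\dhom(C_{2r+1})\ge1/(2rk+2)$, which gives Theorem~\ref{A} and~\eqref{bound}.

\paragraph{A sparse example.}
Take a set $W$ of $kN$ vertices. For every $k$-subset $S\subseteq W$, add a new copy $K_S$ of $K$, and join its $k$ vertices to the $k$ vertices of $S$ by $k$ disjoint paths of length $r$ with new interior vertices. Call these paths \emph{legs}, and call the resulting graph $F$.

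Let $\phi\colon F\to H$ be a homomorphism with $|H|\le N$. By the pigeonhole principle, some $k$-subset $S\subseteq W$ is mapped to a single vertex $v$. Then $K_S$ is mapped into the ball of radius $r$ around $v$, so this ball has chromatic number greater than $4r$. By Lemma~\ref{ball}, $H$ contains $C_{2r+1}$.

However, $F$ itself is $C_{2r+1}$-free. Indeed, a cycle that is not inside a copy of $K$ passes through a vertex of $W$, and its two legs there lead to different copies of $K$. It must enter and leave each of these copies. So it contains four legs and has length at least $4r>2r+1$.

\paragraph{Making it dense.}
Let the template $Q$ consist of $K$, a new vertex $w$, and $k$ new internally disjoint paths of length $r$, one from $w$ to each vertex of $K$. Then $|Q|=rk+1$. Every cycle of $Q$ has length at least $2r+1$, since it either lies in $K$ or contains two of the new paths and an edge of $K$. There is a natural homomorphism $\pi\colon F\to Q$, sending $W$ to $w$, each $K_S$ to $K$, and each leg to the corresponding path.

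Put $m=|F|$. For each $x\in V(Q)$, enlarge $\pi^{-1}(x)$ with new isolated vertices to a set $A_x$ of size $m$, and join $A_x$ completely to a new set $B_x$ of size $m$. The resulting graph $G$ has $2m(rk+1)$ vertices and minimum degree at least $m$. It contains $F$, so it has no homomorphism to a $C_{2r+1}$-free graph on at most $N$ vertices.

It remains to check that $G$ is $C_{2r+1}$-free. Let $Q^+$ be $Q$ with a pendant vertex $x'$ attached to each vertex $x$. Sending $A_x$ to $x$ and $B_x$ to $x'$ is a homomorphism $G\to Q^+$. A $(2r+1)$-cycle of $G$ would map to a closed walk of length $2r+1$ in $Q^+$. This walk repeats no vertex, since otherwise it would contain a shorter odd closed walk and hence a shorter odd cycle. So it avoids the pendant vertices. The original cycle therefore avoids every $B_x$ and lies in $F$, a contradiction.\qed

\section{Proof of Theorem~\ref{B}}

In this section $|P|$ denotes the number of edges of a path or cycle $P$. We use the following observation twice.

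\begin{itemize}
\item[$(*)$] Let $X$ be an odd cycle, let $R$ be a path with both ends on $X$, and let $f\in E(R)\setminus E(X)$. Then $f$ lies on a subpath $P$ of $R$ that meets $X$ exactly in its two ends. The two arcs of $X$ between these ends complete $P$ to two cycles, one odd and one even.
\end{itemize}

\begin{lemma}\label{good}
Let $C$ be a shortest odd cycle of a $C_{2r+1}$-free graph, and suppose $|C|\le2r+1$. Call an edge \emph{good} if it lies on an odd cycle of length at most $2r+1$ (equivalently, at most $2r-1$) that shares an edge with $C$. If one edge of a $4$-cycle is good, then all four are.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be edges of a $4$-cycle $D$, and let the odd cycle $X$ witness that $e$ is good, so $|X|\le2r-1$. If $e\in E(C)$, take $X=C$. In every case $X$ and $C$ then share an edge $g\ne e$. We may assume that $f$ lies on neither $X$ nor $C$, as otherwise it is good.

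Apply $(*)$ to $X$ and the path $D-e$. This gives a path $P$ through $f$ with $|P|\le3$, and two cycles $Y,Y'$ of opposite parities containing $P$. Name them so that $g\in E(Y)$. If $Y$ is odd, then it witnesses that $f$ is good, because $|Y|\le(|X|-1)+|P|\le2r+1$.

Suppose that $Y$ is even. Then $|P|\le2$, since otherwise $P=D-e$ and $Y=(X-e)\cup P$ would be odd. Since $Y'$ is odd and $C$ is a shortest odd cycle,
\[
|Y|+|C|\le|Y|+|Y'|=|X|+2|P|\le2r+3 .
\]
Now apply $(*)$ to $C$ and the path $Y-g$. This gives an odd cycle through $f$ made of a subpath of $Y-g$ and an arc of $C$. Its length is at most $(|Y|-1)+(|C|-1)\le2r+1$, so $f$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We add sets of edges modulo $2$. For a walk $R$ in $G$, let $[R]$ be the set of edges of $H$ that $\phi(R)$ traverses an odd number of times. The move $x\leftrightarrow xyx$ does not change $[R]$. The move $xyz\leftrightarrow xy'z$ adds $[xyzy'x]$, which is empty if $\phi(x)=\phi(z)$ or $\phi(y)=\phi(y')$, and is a $4$-cycle of $H$ otherwise.

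Let $C_1$ be any odd cycle of $G$. View $C_0$ and $C_1$ as closed walks, and let $R$ be a walk from the start of $C_0$ to the start of $C_1$. Since $G$ is simply connected, $C_0$ is homotopic to $RC_1R^{-1}$. Also $[RC_1R^{-1}]=[C_1]$. Hence
\begin{equation}\label{sum}
[C_0]+[C_1]\text{ is a sum of $4$-cycles of $H$, for every odd cycle $C_1$ of $G$.}
\end{equation}

Partition $E(H)$ into \emph{classes} by the equivalence relation generated by lying on a common $4$-cycle. Call a class $B$ \emph{essential} if every odd cycle of $G$ has an edge mapped into $B$. Let $H'$ be the subgraph of $H$ formed by the essential classes. We claim that $H'$ has an odd cycle of length at most $2r+1$.

If $B$ is not essential, then $[C_1]\cap B=\emptyset$ for some odd cycle $C_1$. Every $4$-cycle is contained in $B$ or disjoint from it, so \eqref{sum} shows that $[C_0]\cap B$ is a sum of $4$-cycles. It therefore has even size and all degrees even. The whole set $[C_0]$ has odd size and all degrees even. Removing the inessential classes, we find that $[C_0]\cap E(H')$ also has odd size and all degrees even. So it decomposes into cycles, one of which is odd. The vertices of this cycle lie in $\phi(V(C_0))$, a set of size at most $2r+2$. This proves the claim.

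Let $C$ be a shortest odd cycle of $H'$, and let $B$ be the class of one of its edges. Then $B$ is essential. By Lemma~\ref{good}, applied in $H'$, every edge of $B$ is good. So its ends lie on a cycle of length at most $2r-1$ that meets $C$, and are within distance $r-1$ of $C$. Choose $s=\lceil|C|/3\rceil$ vertices of $C$ such that every vertex of $C$ is equal or adjacent to one of them. The balls of radius $r$ around these $s$ vertices cover all ends of edges of $B$. By Lemma~\ref{ball}, the graph $(V(H),B)$ has a proper colouring $c$ with $s(4r-2)$ colours.

Since $B$ is essential, the spanning subgraph of $G$ formed by the edges not mapped into $B$ is bipartite. Let $b$ be a proper $2$-colouring of it. Then $x\mapsto\bigl(b(x),c(\phi(x))\bigr)$ is a proper colouring of $G$, and so
\[
\chi(G)\le2s(4r-2)\le(8r-4)\left\lceil\frac{2r-1}3\right\rceil\le(8r-4)r<8r^2.\qedhere
\]
\end{proof}

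\end{document}
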